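\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the mountain pass problem and minimal surfaces that divide the mass in asymptotically flat 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Plateau problem for large circles in an asymptotically flat 3-manifold of mass $m>0$. For suitably placed circles we prove that exactly two solutions avoid a fixed compact set, and that both are strictly stable. If the manifold contains no closed minimal surface, it follows that mountain pass solutions subconverge to a complete embedded minimal surface of index at most one. This answers a question of Montezuma. The normal at infinity can be prescribed, and so can the masses of the two sides, as any two positive numbers with sum $m$. No symmetry of the metric and no sign of the scalar curvature is assumed.
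\end{abstract}

\section{Introduction}

Minimal surfaces have been tied to the mass of asymptotically flat 3-manifolds since 1979, when Schoen and Yau proved the positive mass theorem \cite{SY}. They solved the Plateau problem for larger and larger circles. If the mass is negative, the minimizers stay near the core of the manifold and converge to a complete minimal surface. For positive mass this method fails. Indeed, Chodosh and Eichmair proved in \cite{CCE} that an asymptotically flat 3-manifold with nonnegative scalar curvature contains no unbounded area minimizing boundary unless it is flat. Higher dimensions are different, see \cite{EK2,HSY}.

So in dimension three one looks for unstable surfaces. A large circle should span two stable discs, one on each side of the core. The mountain pass theorems of De Lellis and Ramic \cite{DLR} and of Montezuma \cite{Mo1} then give a third solution. The difficulty is that the third solution might also leave every compact set as the circle grows.

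Carlotto and De Lellis \cite{CDL} overcame the corresponding difficulty for geodesics on asymptotically conical surfaces of nonnegative curvature. In dimension three, Chodosh and Ketover \cite{CK} avoided it by using degree theory. They proved that if there is no closed minimal surface, then a properly embedded minimal plane passes through every point. Mazet and Rosenberg \cite{MR} showed that one can prescribe a point and the tangent plane there, or three points. These theorems prescribe neither the index nor the behavior at infinity. In \cite{Mo2}, Montezuma asked whether unbounded minimal surfaces can be obtained as limits of mountain pass solutions with diverging boundaries. As evidence he showed that the plane through the center of the Schwarzschild manifold has index one. To our knowledge the question has remained open.

We answer it with an idea from another problem. Building on Huisken and Yau \cite{HY} and on Qing and Tian \cite{QT}, Ma \cite{Ma} proved that the inner and outer radii of a large stable CMC sphere enclosing the core are comparable. He tested the mean curvature equation against a translation, and evaluated the resulting integral without a model metric by recognizing in it the flux of the mass integrand. See also \cite{EK1}. We apply this idea to minimal surfaces with boundary. There it forces the inner radius of an escaping solution to be comparable to the \emph{logarithm} of the outer radius, and a solution that far out must be stable.

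\begin{Def}
A complete connected Riemannian 3-manifold $(M,g)$ without boundary is asymptotically flat if the complement of a compact set $K_0$ is diffeomorphic to $\{x\in\mathbb R^3:r=|x|>1\}$, and in these coordinates
\[
g_{ij}=\delta_{ij}+h_{ij},\qquad h=O_3(r^{-q}),\qquad \Sc=O(r^{-3-\tau})
\]
for some $q>\frac12$ and $\tau>0$. Here $\Sc$ is the scalar curvature, and we write $f=O_k(r^{-q})$ when $|\partial^jf|\le Cr^{-q-j}$ for all $j\le k$.
\end{Def}

After lowering $q$ we may assume that $\frac12<q<1$ and $\Sc=O(r^{-2-2q})$. We put $r=1$ on $K_0$, $B_s=\{r\le s\}$ and $S_s=\partial B_s$. Let $U_i=\partial_jh_{ij}-\partial_ih_{jj}$. Since $\dv U=\Sc+O(r^{-2-2q})$, we have
\begin{equation}\label{mass}
\dv U=O(r^{-2-2q}),\qquad \int_S U\cdot\nu=16\pi m+O(s^{1-2q})
\end{equation}
for every piecewise smooth closed surface $S$ enclosing $\{r<s\}$. The number $m$ is the mass \cite{Ba}. Normals, divergences and integrals that involve $U$, $h$ or a graph function are Euclidean.

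Fix a unit vector $e$, and rotate the coordinates so that $x=(y,z)\in\mathbb R^2\times\mathbb R$ and $e=\partial_z$. Greek indices take the values $1,2$. Let $D_s=\{|y|\le s\}\subset\mathbb R^2$ and $S_s^\pm=S_s\cap\{\pm z\ge0\}$. For $s\ge2$ define
\[
\beta(s)=\frac1{4\pi}\Big(\int_{S_s^+}U\cdot\nu+\int_{\partial D_s}h_{\alpha3}(y,0)\frac{y^\alpha}{s}\Big),
\qquad Z(s)=-\int_2^s\frac{\beta(\sigma)}{\sigma}\,d\sigma .
\]
Both functions are $O(s^{1-q})$. Our boundary curves are the circles
\[
\Gamma_{R,t}=\partial D_R\times\{t\}.
\]
The first main theorem says which of their minimal surfaces can escape.

\begin{thm}\label{thm1}
Let $(M,g)$ be asymptotically flat with $m>0$, and let $0<\delta<m/2$. There are $\rho$ and $R_0$ with the following property. Suppose that $R\ge R_0$ and
\[
t=Z(R)+4\mu\log R,\qquad \delta\le\mu\le m-\delta .
\]
Then exactly two compact connected embedded minimal surfaces with boundary $\Gamma_{R,t}$ are disjoint from $B_\rho$. These surfaces $\Sigma^\pm$ are strictly stable. They are graphs of functions $u^\pm$ on $D_R$, with $u^-<u^+$ in the interior, and as $R\to\infty$
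\[
u^+(0)=(4\mu+o(1))\log R,\qquad u^-(0)=-(4(m-\mu)+o(1))\log R .
\]
\end{thm}

So every other connected solution, however it is constructed, meets $B_\rho$. To describe the limits, write $\bar u(s)$ for the mean value of a function $u$ on $\partial D_s$, and put
\begin{equation}\label{Mdef}
\mathcal M_u(s)=\tfrac14\big(\beta(s)+s\bar u'(s)\big),
\qquad\text{that is,}\qquad \bar u'=Z'+\frac{4\mathcal M_u}{s}.
\end{equation}

\begin{Def}
A complete connected properly embedded minimal surface $\Sigma$ has normal $e$ at infinity if, outside a compact set, it is the graph $z=u(y)$ of a function $u=O_2(|y|^{1-q})$ over an exterior domain. We then set
\[
m_+(\Sigma)=\lim_{s\to\infty}\mathcal M_u(s),\qquad m_-(\Sigma)=m-m_+(\Sigma).
\]
\end{Def}

The limit exists by Lemma \ref{inner}. In Lemma \ref{half} we identify $m_\pm$ with the masses, in the sense of Almaraz, Barbosa and de Lima \cite{ABL}, of the regions above and below $\Sigma$. Here is the second main theorem.

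\begin{thm}\label{thm2}
Let $(M,g)$ be asymptotically flat with $m>0$. Suppose, as in \cite{CK}, that $M$ is diffeomorphic to $\mathbb R^3$ and contains no closed embedded minimal surface. Let $e$ be any unit vector and let $0<\mu<m$.
\begin{enumerate}
\item[(a)] Let $R_i\to\infty$ and $t_i=Z(R_i)+(4\mu+o(1))\log R_i$. For large $i$, the mountain pass level between the two graphs spanning $\Gamma_{R_i,t_i}$ is attained by a connected embedded minimal surface $\Sigma_i$ of index at most one. A subsequence of $\Sigma_i$ converges locally smoothly, with multiplicity one, to a complete properly embedded minimal surface $\Sigma$ of index at most one. It has normal $e$ at infinity, and
\[
m_+(\Sigma)=\mu,\qquad m_-(\Sigma)=m-\mu .
\]
\item[(b)] There is a properly embedded minimal plane with normal $e$ at infinity and $m_+=\mu$.
\end{enumerate}
\end{thm}

\begin{rmk}
Our decay assumptions are stronger than those of \cite{CK}, because the mass has to be defined. If $M$ contains closed minimal surfaces, Theorem \ref{thm1} still holds, but the min-max surface could be one of $\Sigma^\pm$ together with closed components. We do not treat that case, nor the free boundary problem on a horizon. We also do not claim that the surfaces in (a) and (b) can be taken to be the same.
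\end{rmk}

The admissible heights $t$ fill an interval of length about $4m\log R$, while $Z(R)$ is only $O(R^{1-q})$. So in general the equatorial circles need not be admissible. Under the Regge--Teitelboim condition they are.

\begin{cor}\label{cor1}
In Theorem \ref{thm2}, suppose also that $h(x)-h(-x)=O_1(r^{-1-q})$. Then (a) applies to the circles $\Gamma_{R_i,0}$, and the limit has $m_+=m_-=m/2$.
\end{cor}

When the scalar curvature is nonnegative, the range of $\mu$ is sharp.

\begin{cor}\label{cor2}
In Theorem \ref{thm2}, suppose also that $\Sc\ge0$.
\begin{enumerate}
\item[(a)] The surface in Theorem \ref{thm2}(a) has index exactly one, unless it is a totally geodesic plane along which $\Sc=0$.
\item[(b)] Every minimal surface with normal $e$ at infinity has $0\le m_+\le m$. Equality can hold only if one of its sides is a Euclidean half-space.
\item[(c)] If $g=(1+\frac m{2r})^4\delta+O_3(r^{-2})$, then the logarithmic growth rates $\lim s\bar u'(s)$ of the minimal planes with normal $e$ at infinity fill exactly the interval $(-2m,2m)$.
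\end{enumerate}
\end{cor}

The proof follows the order of \cite{Ma}. In Sections 2 and 3 we bound the area and blow down, assuming nothing about stability or topology. In Section 4 we show that the normal does not turn across the intermediate scales. A weighted compactness argument takes the place of the harmonic map estimates of \cite{QT,Ma}. The main step is Section 5, where we evaluate the mass integral and prove Theorem \ref{thm1}. In Section 6 we prove the index bound, Theorem \ref{thm2} and the corollaries.

\section{Area estimates}

Fix $\rho_0\ge2$ such that $\nabla^2r^2\ge g$ on $\{r\ge\rho_0\}$. By a \emph{solution} we mean a compact connected embedded minimal surface $\Sigma$, smooth up to the boundary, such that
\[
\partial\Sigma=\Gamma_{R,t},\qquad R\ge2\rho_0,\qquad |t|\le R/2 .
\]
Its inner and outer radii are $r_0=\min_\Sigma r$ and $r_1=\max_\Sigma r$. By the maximum principle $r_1=\sqrt{R^2+t^2}$. Constants $C$ do not depend on $\Sigma$, $R$ or $t$.

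\begin{lem}\label{area}
For every solution and every $s\in[\rho_0,r_1]$,
\[
|\Sigma\cap(B_s\setminus B_{\rho_0})|\le\pi s^2+Cs^{2-q}.
\]
\end{lem}

\begin{proof}
Let $f=r^2/2$. Outside $B_{\rho_0}$ we have $\Delta_\Sigma f\ge\max\{1,2-Cr^{-q}\}$ and $|\nabla r|^2\le1+Cr^{-q}$. For regular values $s\in(\rho_0,r_1)$ of $r|_\Sigma$ put
\[
I(s)=\int_{\Sigma\cap S_s}|\nabla^\Sigma f| .
\]
By the divergence theorem $I$ is nondecreasing, and
\[
\int_{\Sigma\cap(B_s\setminus B_{\rho_0})}\Delta_\Sigma f\le I(s)\le\int_{\partial\Sigma}|\nabla f|\le2\pi r_1^2(1+Cr_1^{-q}).
\]
The coarea formula gives, for almost every $s$,
\[
I'(s)=\int_{\Sigma\cap S_s}\frac{\Delta_\Sigma f}{|\nabla^\Sigma r|}\ge(2-Cs^{-q})\frac{I(s)}s .
\]
Since $I$ is monotone, we can integrate this from $s$ to $r_1$. We get $I(s)\le2\pi s^2(1+Cs^{-q})$.

From $\Delta_\Sigma f\ge1$ we now see that the area in question is at most $Cs^2$. Summing over dyadic annuli, the integral of $r^{-q}$ over the same set is at most $Cs^{2-q}$. The lemma then follows from $\Delta_\Sigma f\ge2-Cr^{-q}$.
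\end{proof}

\section{Blow down analysis}

The inner, intermediate and outer scales are all covered by one statement.

\begin{lem}\label{blow}
Let $\Sigma_i$ be solutions with boundaries $\Gamma_{R_i,t_i}$. Let $p_i\in\Sigma_i$ with $s_i=r(p_i)\to\infty$. Then a subsequence of $s_i^{-1}(\Sigma_i\setminus B_{\rho_0})$ converges in $C^2$ on compact subsets of $\mathbb R^3\setminus\{0\}$, with multiplicity one and up to the boundary. The limit is an affine plane if $R_i/s_i\to\infty$, and a horizontal round disc if $R_i/s_i$ is bounded.
\end{lem}

\begin{proof}
The rescaled metrics converge to $\delta$ in $C^3$ away from the origin. By Lemma \ref{area}, a subsequence of the rescaled surfaces converges to a varifold $V$ with
\[
\|V\|(\{|x|<\sigma\})\le\pi\sigma^2\qquad\text{for all }\sigma>0 .
\]
Away from the origin and the limit of the boundaries, $V$ is stationary and integral. The area bound and a cutoff show that it is stationary across the origin.

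Suppose that $R_i/s_i\to\infty$. By the monotonicity formula the point $\lim p_i/s_i$ lies in the support of $V$. The density of $V$ is at least one on its support and at most one at infinity. So $V$ is a plane of multiplicity one, and Allard's regularity theorem \cite{Al1} gives the convergence.

Suppose that $R_i/s_i$ is bounded. Since $s_i\le\frac{\sqrt5}2R_i$, we may assume that the boundaries converge to a horizontal circle of positive radius. It bounds a flat disc $D$, and $V$ is supported in $D$ by the convex hull property \cite{Si}. By the boundary monotonicity formula \cite{Al2}, the mass of $V$ in a small ball of radius $\sigma$ centered on $\partial D$ lies between $C^{-1}\sigma^2$ and $C\sigma^2$. Hence $V\ne0$ and $\|V\|(\partial D)=0$.

By the constancy theorem, $V$ is $D$ with an integer multiplicity $k\ge1$. Lemma \ref{area} with $s=r_1$ gives $k\le5/4$, so $k=1$. The interior and boundary regularity theorems \cite{Al1,Al2} now give the convergence.
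\end{proof}

\section{Asymptotic analysis}

The $g$-area of a graph $z=u(y)$ is $\mathcal A(u)=\int F(y,u,\nabla u)\,dy$. Expanding the determinant of the induced metric, we find
\begin{equation}\label{F}
F(y,z,p)=1+\tfrac12h_{\alpha\alpha}+h_{\alpha3}p_\alpha+\tfrac12|p|^2+Q(h)+E(h,p).
\end{equation}
Here $h=h(y,z)$, $Q$ is a quadratic form, and $E$ is smooth with $E=O((|h|+|p|)^3)$. The graph is minimal if and only if
\begin{equation}\label{EL}
\partial_\alpha\big(F_{p_\alpha}(y,u,\nabla u)\big)=F_z(y,u,\nabla u).
\end{equation}
Where $|\nabla u|\le1$, this equation has the form
\begin{equation}\label{nondiv}
c^{\alpha\beta}\partial_\alpha\partial_\beta u=O(r^{-1-q}),\qquad c^{\alpha\beta}=\delta^{\alpha\beta}+O(r^{-q}+|\nabla u|).
\end{equation}

We now control the Euclidean unit normal $\nu$ on all scales at once. For related estimates on the end of one complete stable surface, see \cite{Ca,EK2}.

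\begin{lem}\label{tilt}
Every solution satisfies $|\nu\times e|\le Cr^{-q}$ on $\Sigma\cap\{r\ge\rho_0\}$.
\end{lem}

\begin{proof}
Otherwise there are solutions $\Sigma_i$ for which the maximum $N_i$ of $r^q|\nu\times e|$ on this set tends to infinity. Let it be attained at $p_i$, and put $s_i=r(p_i)$ and $\varepsilon_i=N_is_i^{-q}$. Since $\varepsilon_i\le1$, we have $s_i\to\infty$. After rescaling by $s_i^{-1}$,
\begin{equation}\label{weighted}
|\nu\times e|\le\varepsilon_i|x|^{-q},
\end{equation}
with equality at the point $p_i/s_i$ of the unit sphere.

Let $P$ be the limit given by Lemma \ref{blow}. If $P$ is a plane, letting $|x|\to\infty$ in the limit of (\ref{weighted}) shows that it is horizontal. So $P$ is horizontal in both cases, and $\varepsilon_i\to0$. Away from the origin the rescaled surfaces are therefore graphs of functions $u_i$ with $\nabla u_i\to0$.

Let $z_i$ be the height of $p_i/s_i$, and put $w_i=(u_i-z_i)/\varepsilon_i$. By (\ref{weighted}), the $w_i$ are locally bounded in $C^1$ on the connected set $P\setminus\{0\}$. By (\ref{nondiv}),
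\[
c_i^{\alpha\beta}\partial_\alpha\partial_\beta w_i=O(s_i^{-q}/\varepsilon_i)=O(1/N_i),\qquad c_i^{\alpha\beta}\to\delta^{\alpha\beta},
\]
locally uniformly. If $P$ is a disc, $w_i$ is constant on the boundary. By the interior and boundary $W^{2,p}$ estimates, a subsequence converges locally in $C^1$, up to the boundary, to a harmonic function $w$ on $P\setminus\{0\}$. It satisfies $|\nabla w|\le|y|^{-q}$, and $|\nabla w|=1$ at one point.

Since $q<1$, the function $w$ is bounded near $y=0$, so it is harmonic on all of $P$. If $P$ is a plane, then $\nabla w\to0$ at infinity. If $P$ is a disc, then $w$ is constant on $\partial P$. In both cases $w$ is constant, which is a contradiction.
\end{proof}

Fix $\rho_1\ge\rho_0$ so that every solution has slope at most $1/10$ in $\{r\ge\rho_1\}$. We count $K_0$ as part of the cylinder $\{|y|<\rho_1\}$.

\begin{cor}\label{graph}
Let $\Sigma$ be a solution, and let $\rho_1\le\rho<R$.
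\begin{enumerate}
\item[(a)] If $r_0>\rho$, then $\Sigma$ is the graph of a function $u$ on $D_R$. With $a=u(0)$ and $\ell=|y|+|a|$, we have $\rho<|a|<R$ and
\[
r\ge\ell/2,\qquad |u-a|+\ell|\nabla u|\le C\ell^{1-q},
\]
where $C$ does not depend on $\rho$.
\item[(b)] If $r_0\le\rho$, then $\Sigma\cap\{|y|\ge\rho\}$ is the graph of a function $u$ on $\{\rho\le|y|\le R\}$ with
\[
|u|+|y||\nabla u|\le C(\rho)|y|^{1-q}.
\]
The rest of $\Sigma$ lies in $B_{3\rho}$.
\end{enumerate}
\end{cor}

\begin{proof}
The projection to the $y$-plane is a local diffeomorphism on $\Sigma\cap\{r\ge\rho_1\}$. So $|y|$ has no interior maximum larger than $\rho_1$, and $|y|<R$ in the interior of $\Sigma$. It follows that the projection is a covering over $\{\rho\le|y|\le R\}$. It has one sheet, because the preimage of $\partial D_R$ is $\partial\Sigma$.

In case (a) the same argument works over all of $D_R$. The slope bound gives $|u-a|\le|y|/10$. Hence $r\ge\ell/2$ and $|a|\le|t|+R/10<R$. The remaining estimates follow from Lemma \ref{tilt} and integration along rays.

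In case (b) we claim that $|u|\le2\rho$ on $\partial D_\rho$. If this failed at $y_0$, we could lift all segments in $D_\rho$ that start at $y_0$, since $|z|>\rho$ along the lifts. This would extend $u$ to $D_R$. By connectedness its graph would be all of $\Sigma$, contrary to $r_0\le\rho$. The claim and Lemma \ref{tilt} give the estimate. The rest of $\Sigma$ has its boundary in $B_{3\rho}$, so it lies in $B_{3\rho}$ by the maximum principle.
\end{proof}

\section{Mass integral}

In this section we prove Theorem \ref{thm1}. Integrating (\ref{EL}) over a domain amounts to testing the equation $H=0$ against the translation $e$. As in \cite{Ma}, the point is that the integrand is the mass integrand, up to a tangential divergence and integrable errors.

Let $u$ be as in Corollary \ref{graph}. In case (b) put $a=0$ and $\ell=|y|$. In both cases $|\nabla u|\le C\ell^{-q}$, and the vertical segment from $(y,a)$ to $(y,u(y))$ has length $O(\ell^{1-q})$ and lies in $\{r\ge\ell/2\}$. So (\ref{F}) gives
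\[
F_{p_\alpha}=\partial_\alpha u+h_{\alpha3}(y,a)+O(\ell^{-2q}),\qquad
2F_z=\partial_zh_{\alpha\alpha}(y,a)+O(\ell^{-1-2q}).
\]
Since $\partial_zh_{\alpha\alpha}=\partial_\alpha h_{\alpha3}-U_3$, equation (\ref{EL}) becomes
\begin{equation}\label{flux}
\partial_\alpha\big(2\partial_\alpha u+h_{\alpha3}(y,a)+O(\ell^{-2q})\big)=-U_3(y,a)+O(\ell^{-1-2q}).
\end{equation}

We first treat the surfaces that meet the core.

\begin{lem}\label{inner}
Let $u$ solve (\ref{EL}) on $\{\rho\le|y|\le R\}$, with $|u|+|y||\nabla u|\le\Lambda|y|^{1-q}$. Then
\[
|\mathcal M_u(s')-\mathcal M_u(s)|\le C(\Lambda)s^{1-2q}\qquad\text{for }\rho\le s\le s'\le R .
\]
\end{lem}

\begin{proof}
The hypothesis is all that was used to derive (\ref{flux}) with $a=0$. Integrating over $D_{s'}\setminus D_s$, we get
\[
\Big[4\pi\sigma\bar u'(\sigma)+\int_{\partial D_\sigma}h_{\alpha3}(y,0)\frac{y^\alpha}\sigma\Big]_{\sigma=s}^{\sigma=s'}
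+\int_{D_{s'}\setminus D_s}U_3(y,0)=O(s^{1-2q}).
\]
By (\ref{mass}) and the divergence theorem on the upper half of $B_{s'}\setminus B_s$,
\[
\int_{D_{s'}\setminus D_s}U_3(y,0)=\int_{S_{s'}^+}U\cdot\nu-\int_{S_s^+}U\cdot\nu+O(s^{1-2q}).
\]
The two formulas together say that $16\pi(\mathcal M_u(s')-\mathcal M_u(s))=O(s^{1-2q})$.
\end{proof}

A surface that avoids the core has almost all of the mass on one side. This determines its position.

\begin{lem}\label{outer}
Let $\Sigma$ be a solution with $r_0>\rho_1$, and let $a=u(0)$. Put $\kappa=0$ if $a>0$, and $\kappa=m$ if $a<0$. Then
\begin{equation}\label{pinch}
\big|a-\big(t-Z(R)-4\kappa\log R\big)\big|\le C\big(|a|^{1-q}+|a|^{1-2q}\log R\big).
\end{equation}
\end{lem}

\begin{proof}
Let $|a|\le s\le R$. Integrating (\ref{flux}) over $D_s$ gives
\begin{equation}\label{disc}
4\pi s\bar u'(s)+\int_{\partial D_s}h_{\alpha3}(y,a)\frac{y^\alpha}s+\int_{D_s}U_3(y,a)=O(|a|^{1-2q}).
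\end{equation}
Replacing $a$ by $0$ in the boundary integral changes it by $O(|a|s^{-q})$. The flux of $U$ through the vertical strip over $\partial D_s$ between the heights $0$ and $a$ is also $O(|a|s^{-q})$.

If $a>0$, then the disc $D_s\times\{a\}$, the strip and $S_s^-$ form a closed surface enclosing $\{r<|a|\}$. If $a<0$, the same is true with $S_s^+$ in place of $S_s^-$, and the outer normal of the disc is $-e$. We apply (\ref{mass}) to this surface and to $S_s$. In both cases we find
\[
\int_{D_s}U_3(y,a)=\int_{S_s^+}U\cdot\nu-16\pi\kappa+O(|a|^{1-2q}+|a|s^{-q}).
\]
So (\ref{disc}) reads
\[
\mathcal M_u(s)=\kappa+O(|a|^{1-2q}+|a|s^{-q}).
\]
We insert this in (\ref{Mdef}) and integrate from $|a|$ to $R$:
\[
t-\bar u(|a|)=Z(R)-Z(|a|)+4\kappa\log\frac R{|a|}+O\big(|a|^{1-2q}\log R+|a|^{1-q}\big).
\]
Each of $\bar u(|a|)-a$, $Z(|a|)$ and $\log|a|$ is $O(|a|^{1-q})$, so (\ref{pinch}) follows.
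\end{proof}

Next we show that area is strictly convex at distance of order $\log R$ from the core. The pointwise decay of the curvature is too weak for this. We use the divergence structure of the scalar curvature a second time.

\begin{lem}\label{convex}
Given $\delta,\Lambda>0$, the following holds for all large $R$. Let $b\ge\delta\log R$ and $\ell=|y|+b$. Let $v$ be a smooth function on $D_R$ with $|\nabla v|\le\Lambda\ell^{-q}$, whose graph satisfies $r\ge\ell/\Lambda$. Then for every smooth $\phi$ that vanishes on $\partial D_R$,
\[
\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}\mathcal A(v+\lambda\phi)\ge\frac14\int_{D_R}|\nabla\phi|^2 .
\]
\end{lem}

\begin{proof}
The second derivative equals
\[
\int_{D_R}F_{p_\alpha p_\beta}\partial_\alpha\phi\,\partial_\beta\phi+2F_{p_\alpha z}\phi\,\partial_\alpha\phi+F_{zz}\phi^2 .
\]
Along the graph of $v$, (\ref{F}) gives $F_{p_\alpha p_\beta}=\delta_{\alpha\beta}+O(\ell^{-q})$, $F_{p_\alpha z}=O(\ell^{-1-q})$ and $F_{zz}=\frac12\partial_z^2h_{\alpha\alpha}+O(\ell^{-2-2q})$. We have the identity
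\[
\partial_z^2h_{\alpha\alpha}=\partial_\alpha(U_\alpha+\partial_zh_{\alpha3})-\dv U .
\]
Put $T_\alpha(y)=\frac12(U_\alpha+\partial_zh_{\alpha3})(y,v(y))$. By (\ref{mass}) and the bound on $\nabla v$,
\[
F_{zz}=\partial_\alpha T_\alpha+O(\ell^{-2-2q}),\qquad |T|\le C\ell^{-1-q}.
\]
We integrate $\phi^2\partial_\alpha T_\alpha$ by parts and use Cauchy's inequality. For large $R$, the second derivative is at least
\[
\frac12\int_{D_R}|\nabla\phi|^2-C\int_{D_R}\ell^{-2-2q}\phi^2 .
\]
In polar coordinates, $\phi(s,\theta)^2\le\log(R/s)\int_0^R|\nabla\phi(\sigma,\theta)|^2\sigma\,d\sigma$. Therefore
\[
\int_{D_R}\ell^{-2-2q}\phi^2\le\int_0^R\frac{s\log(R/s)}{(s+b)^{2+2q}}\,ds\int_{D_R}|\nabla\phi|^2
\le Cb^{-2q}\log R\int_{D_R}|\nabla\phi|^2 .
\]
Finally $b^{-2q}\log R\le\delta^{-2q}(\log R)^{1-2q}$, which tends to $0$ because $q>\frac12$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm1}.}

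Choose $\rho\ge\rho_1$ so that the right side of (\ref{pinch}) is at most $\frac1{10}(|a|+4\delta\log R)$ whenever $|a|\ge\rho$. A solution disjoint from $B_\rho$ is a graph by Corollary \ref{graph}. Call it \emph{upper} if $a>0$ and \emph{lower} if $a<0$. Let $R$ be large. We show that there is exactly one upper solution for each $t$ in
\[
J=[Z(R)+4\delta\log R,\ R/2].
\]

Put $b=t-Z(R)\ge4\delta\log R$. By Lemma \ref{outer}, an upper solution has $|a-b|\le\frac1{10}(a+b)$. Hence
\begin{equation}\label{gap}
b/2\le a\le2b,\qquad r_0\ge a/2\ge\delta\log R>\rho .
\end{equation}
Let $v$ be a convex combination of two upper solutions with the same $t$. It has slope at most $1/10$, and $v(0)\ge b/2$. By this and Corollary \ref{graph}(a), $v$ satisfies the hypotheses of Lemma \ref{convex} with a uniform $\Lambda$. If the two solutions were different, $\mathcal A$ would be strictly convex on the segment between them and critical at both ends, which is impossible. So there is at most one upper solution. By the same lemma it is strictly stable.

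Let $J'$ be the set of $t\in J$ for which an upper solution exists. After scaling by $R^{-1}$, the metric is $C^3$ close to the Euclidean one near the flat disc $D_1\times\{\frac12\}$. So $R/2\in J'$ by the implicit function theorem. The set $J'$ is open in $J$ by strict stability. It is closed, because the slope bound and elliptic estimates give compactness, and (\ref{gap}) keeps the limit away from $B_\rho$. So $J'=J$, and the upper solution $u_t^+$ depends continuously on $t$.

The same argument, with $b=4m\log R+Z(R)-t$, gives exactly one lower solution $u_t^-$ for each $t\in[-R/2,\ Z(R)+4(m-\delta)\log R]$. It is strictly stable as well. For $t$ as in the theorem both solutions exist. Since $|a|\to\infty$ with $R$, the formulas for $u^\pm(0)$ follow from (\ref{pinch}).

It remains to order the two graphs. We have $t=o(R)$, so the slope bound gives $u_{R/2}^+>u_t^-$. Let $t'$ decrease from $R/2$ to $t$. As long as $t'>t$, the graphs of $u_{t'}^+$ and $u_t^-$ do not meet on the boundary, so by the strong maximum principle they have no first contact. Hence $u_t^+\ge u_t^-$. The two functions differ at $0$. So the inequality is strict in the interior, and by Hopf's lemma the graphs are transverse along $\Gamma_{R,t}$. \hfill$\square$

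\section{Min-max analysis}

From now on $(M,g)$ is as in Theorem \ref{thm2}. For $s\ge\rho_0$, the region $N=B_s$ is a 3-ball with strictly convex boundary and without closed embedded minimal surfaces. We use the following known results.

\paragraph{White's theorems.}
For such $N$:
\begin{enumerate}
\item[(W1)] There is $C(N)$ with $|\Sigma|\le C(N)|\partial\Sigma|$ for every compact minimal surface $\Sigma\subset N$ \cite{W2}.
\item[(W2)] Embedded minimal discs whose boundaries lie in $\partial N$ and converge smoothly to a simple closed curve subconverge smoothly to an embedded minimal disc. For a dense set of simple closed curves in $\partial N$, the number of embedded minimal discs spanning the curve is finite and odd \cite{W1,HW}. This is the degree theory used in \cite{CK}.
\end{enumerate}

\paragraph{The compactness theorem.}
Consider properly embedded minimal surfaces in an open subset of $M$ with uniformly bounded area, and with uniformly bounded index or genus. A subsequence converges as varifolds to a smooth properly embedded minimal surface with integer multiplicities. See \cite{W3} for the genus and \cite{Sh}, whose proof is local, for the index.

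\paragraph{De Lellis and Ramic's theorem \cite{DLR}.}
Let $\Gamma\subset\partial N$ be a smooth simple closed curve. Let $\Sigma^\pm$ be strictly stable embedded minimal surfaces with boundary $\Gamma$, which meet only along $\Gamma$ and together bound an open set. A \emph{sweepout} is a family $\{\Sigma_\sigma\}_{\sigma\in[0,1]}$ of surfaces in $N$ with boundary $\Gamma$ that joins $\Sigma^-$ to $\Sigma^+$. As in \cite{DLR}, each slice may have finitely many singular points. The slices vary smoothly away from these points, and continuously in area and in Hausdorff distance.
\begin{enumerate}
\item[(D1)] There is a homotopy class $X$ of sweepouts whose mountain pass level satisfies
\[
W=\inf_X\max_\sigma|\Sigma_\sigma|>\max\{|\Sigma^-|,|\Sigma^+|\}.
\]
\end{enumerate}
A sequence in $X$ is \emph{minimizing} if its maximal areas tend to $W$. Its \emph{critical set} consists of the subsequential varifold limits of slices whose areas tend to $W$. A smooth vector field is \emph{admissible} if it vanishes on $\Gamma$ and points weakly inward along $\partial N$.
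\begin{enumerate}
\item[(D2)] Suppose that $\delta V(Y)\ge0$ for every admissible $Y$ and every $V$ in the critical set of a minimizing sequence. Then some element of this set is a sum of disjoint connected smooth embedded minimal surfaces. One of them has boundary $\Gamma$ and multiplicity one, and the others are closed.
\end{enumerate}
Statement (D2) is the form in which the main theorem of \cite{DLR} is proved. The first step there produces a minimizing sequence with the stated property, and the remaining steps extract a regular limit from such a sequence.

\medskip

The theorem does not bound the index, so we prove the bound here. The deformation is that of Marques and Neves \cite{MN}. That it can be used without a generic metric was shown for closed manifolds by Li \cite{Li}.

\begin{lem}\label{index}
In this situation there is a connected embedded minimal surface with boundary $\Gamma$, area $W$ and index at most one. It lies in the critical set of a minimizing sequence.
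\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of varifolds in $N$ of mass at most $2W$, with the bounded Lipschitz distance. It is a compact metric space. Call $V\in\mathcal V$ \emph{bad} if it has mass $W$ and one of the following holds:
\begin{enumerate}
\item[(1)] $\delta V(Y)<0$ for some admissible $Y$;
\item[(2)] $V$ is a connected embedded minimal surface with boundary $\Gamma$, multiplicity one and index at least two.
\end{enumerate}
Since $N$ contains no closed minimal surface, by (D2) it is enough to find a minimizing sequence whose critical set has no bad element.

\emph{Deformation near one bad varifold.} In case (1), let $\Phi_v$, $v\ge0$, be the flow of $Y$. In case (2), choose fields $Y_1,Y_2$ with compact support in the interior of $N$, on whose span the second variation of $V$ is negative definite. Let $\Phi_v$, $v\in\mathbb R^2$, be the time one flow of $v^1Y_1+v^2Y_2$.

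Let $A_{V'}(v)$ be the mass of $(\Phi_v)_\#V'$. This function depends continuously on $V'$ in $C^2_{\rm loc}$. So there are $c,\varepsilon\in(0,1)$ and a neighborhood $\mathcal U$ of $V$, not containing $\Sigma^\pm$, such that for $V'\in\mathcal U$ and $|v|\le\varepsilon$
\begin{align*}
A_{V'}(v)&\le A_{V'}(0)-c|v|^2&&\text{in case (1)},\\
A_{V'}(v)&\le A_{V'}(0)+DA_{V'}(0)\cdot v-c|v|^2&&\text{in case (2)}.
\end{align*}
Choose a continuous function $\chi:\mathcal V\to[0,\varepsilon]$ with support in $\mathcal U$ and $\chi(V)>0$.

Let $\{\Sigma_\sigma\}\in X$ have its slices in $\mathcal V$, and let $\eta>0$. Choose a smooth function $\lambda\ge0$ with $\chi(\Sigma_\sigma)-\eta\le\lambda(\sigma)\le\chi(\Sigma_\sigma)$. In case (1) put $v=\lambda$. In case (2), the continuous curve $\sigma\mapsto DA_{\Sigma_\sigma}(0)$ in $\mathbb R^2$ is within $\eta$ of a smooth curve $w$ that misses the origin, and we put $v=-\lambda w/|w|$. In both cases the deformed family belongs to $X$, and
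\begin{equation}\label{drop}
|\Phi_{v(\sigma)}(\Sigma_\sigma)|\le|\Sigma_\sigma|+\eta-c\lambda(\sigma)^2 .
\end{equation}

\emph{All bad varifolds at once.} Countably many of the open sets $\{\chi>0\}$ cover the bad varifolds. Denote the corresponding functions and constants by $\chi_k$ and $c_k$. Multiplying $\chi_k$ by a small positive number, we arrange that the $k$-th deformation moves every element of $\mathcal V$ by at most $2^{-k}$.

Take a minimizing sequence $\{\Sigma^j_\sigma\}$. To its $j$-th member apply the deformations $1,\dots,j$ in turn, with $\eta=j^{-2}$. Let $\lambda_{j,k}$ be the function used in the $k$-th step, and let $\tilde\Sigma^j_\sigma$ be the result. By (\ref{drop}), for large $j$ all intermediate slices lie in $\mathcal V$, and
\[
|\tilde\Sigma^j_\sigma|\le|\Sigma^j_\sigma|+\frac1j-\sum_{k\le j}c_k\lambda_{j,k}(\sigma)^2 .
\]
So the new sequence is minimizing.

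Suppose that $\tilde\Sigma^j_{\sigma_j}\to V$ along a subsequence, where $V$ has mass $W$. Then $\lambda_{j,k}(\sigma_j)\to0$ for each $k$. So the distance moved in the $k$-th step tends to zero, and it is at most $2^{-k}$. Hence the sum of these distances tends to zero. For each $k$, the slice to which the $k$-th step is applied therefore also converges to $V$. The value of $\chi_k$ on that slice is at most $\lambda_{j,k}(\sigma_j)+j^{-2}$, so $\chi_k(V)=0$. As this holds for all $k$, the varifold $V$ is not bad.
\end{proof}

\begin{lem}\label{limit}
Let $R_i,t_i$ be as in Theorem \ref{thm2}, and let $\Sigma_i$ be solutions with boundary $\Gamma_{R_i,t_i}$ that meet a fixed $B_\rho$. Suppose that all $\Sigma_i$ have index at most one, or that all are discs. Then a subsequence converges locally smoothly, with multiplicity one, to a minimal surface $\Sigma$ with normal $e$ at infinity and $m_+(\Sigma)=\mu$. In the first case $\Sigma$ has index at most one. In the second it is a plane.
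\end{lem}

\begin{proof}
We may assume that $\rho\ge\rho_1$. By Corollary \ref{graph}(b), $\Sigma_i\cap\{|y|\ge\rho\}$ is the graph of a function $u_i$ with uniform estimates. The rest of $\Sigma_i$ lies in $B_{3\rho}$ and has boundary of bounded length. Its area is bounded by (W1). So the compactness theorem gives a smooth properly embedded limit $\Sigma$.

Over $\{|y|>\rho\}$ this limit is a single graph $u$ of multiplicity one, and $u=O_3(|y|^{1-q})$ by the Schauder estimates. A component that does not contain this graph would be closed, so there is none. Thus $\Sigma$ is connected and has multiplicity one, and the convergence is smooth by Allard's theorem. An upper bound for the index passes to smooth limits. If $\Sigma_i$ is a disc, then so is $\Sigma_i\cap\{|y|\le2\rho\}$, and hence $\Sigma$ is a plane.

Put $\mu_i=\mathcal M_{u_i}(R_i)$. By Lemma \ref{inner},
\begin{equation}\label{mui}
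|\mathcal M_{u_i}(s)-\mu_i|\le Cs^{1-2q}\qquad\text{for }\rho\le s\le R_i .
\end{equation}
Integrating (\ref{Mdef}) from $\rho$ to $R_i$, we get
\[
t_i=Z(R_i)+4\mu_i\log(R_i/\rho)+O(1).
\]
So $\mu_i\to\mu$. Letting first $i$ and then $s$ tend to infinity in (\ref{mui}), we find $m_+(\Sigma)=\mu$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm2}.}

Choose $\delta>0$ with $\delta<\mu<m-\delta$, and let $\rho$ be given by Theorem \ref{thm1}. For large $i$ that theorem applies to $\Gamma=\Gamma_{R_i,t_i}$ and gives two graphs $\Sigma^\pm$. Let $N=B_s$ with $s^2=R_i^2+t_i^2$. Then $\Gamma\subset\partial N$, and $\Sigma^\pm$ satisfy the hypotheses of De Lellis and Ramic's theorem.

Let $\Sigma_i$ be the surface given by Lemma \ref{index}. Its area is larger than that of $\Sigma^+$ and $\Sigma^-$, so it is different from both. By Theorem \ref{thm1} it meets $B_\rho$. Now Lemma \ref{limit} gives (a).

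For (b), approximate $\Gamma$ by curves $\Gamma^k\subset\partial N$ from the dense set in (W2). The discs $\Sigma^\pm$ are strictly stable. So they have disjoint neighborhoods, each of which contains exactly one minimal disc spanning $\Gamma^k$ when $k$ is large. The total number of embedded discs is odd, so one of them lies outside both neighborhoods. Letting $k\to\infty$, we obtain an embedded minimal disc spanning $\Gamma$ and different from $\Sigma^\pm$. It meets $B_\rho$ by Theorem \ref{thm1}, and Lemma \ref{limit} gives (b). \hfill$\square$

\medskip

For the corollaries we recall the mass of a half-space.

\paragraph{Almaraz, Barbosa and de Lima's theorem \cite{ABL}.}
Consider a complete 3-manifold with boundary that is diffeomorphic to $\{z\ge0,\ r>1\}$ outside a compact set. Suppose that its metric is $\delta+O_2(r^{-q})$ with $q>\frac12$, and that its scalar curvature and boundary mean curvature are integrable. In our normalization its mass is $\frac14\lim\beta(s)$, with $\beta$ computed in this chart. If both curvatures are nonnegative, then the mass is nonnegative, and it vanishes only for the Euclidean half-space.

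\begin{lem}\label{half}
Let $\Sigma$ have normal $e$ at infinity. Then $m_+(\Sigma)$ and $m_-(\Sigma)$ are the masses of the regions above and below $\Sigma$.
\end{lem}

\begin{proof}
Since $M$ is diffeomorphic to $\mathbb R^3$, the surface $\Sigma$ has two sides. By the Schauder estimates $u=O_3(|y|^{1-q})$. Let $\psi\in C_c^\infty(\mathbb R)$ be equal to $1$ near $0$, and put $\xi=\psi(z/|y|)u(y)e$. For large $r$, the map $x\mapsto x+\xi(x)$ is a diffeomorphism from $\{z\ge0\}$ to the region above $\Sigma$. In this chart the metric is $\delta+h'$, where
\[
h'_{ij}=h_{ij}+\partial_i\xi_j+\partial_j\xi_i+O_1(r^{-2q}),\qquad h'=O_2(r^{-q}).
\]
So $U$ changes by $-\operatorname{curl}\operatorname{curl}\xi+O(r^{-1-2q})$. By Stokes' theorem its flux through $S_s^+$ increases by $2\pi s\bar u'(s)+o(1)$. On $\{z=0\}$ we have $h'_{\alpha3}=h_{\alpha3}+\partial_\alpha u+O(r^{-2q})$, so the integral over $\partial D_s$ increases by the same amount. Hence $\beta(s)$ is replaced by $4\mathcal M_u(s)+o(1)$, and the mass of the upper region is $m_+$.

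Reversing $e$ replaces $u$ by $-u$, and by (\ref{mass}) it replaces $\beta$ by $4m-\beta+o(1)$. So the lower region has mass $m-m_+$.
\end{proof}

\paragraph{Proof of Corollary \ref{cor1}.}

The odd part of $h$ contributes $O(s^{-q})$ to $\beta(s)$. For the even part, $U\cdot\nu$ is even on $S_s$ and $h_{\alpha3}y^\alpha$ is odd on $\partial D_s$. So (\ref{mass}) gives $\beta(s)\to2m$, and $Z(R)=-(2m+o(1))\log R$. Thus $t_i=0$ satisfies the hypothesis of Theorem \ref{thm2}(a) with $\mu=m/2$. \hfill$\square$

\paragraph{Proof of Corollary \ref{cor2}.}

Part (a) is the argument of \cite{SY}. Suppose that $\Sigma$ is stable. It has quadratic area growth, and the potential of its Jacobi operator is $O(r^{-2-q})$. A logarithmic cutoff and the Gauss equation give
\[
\frac12\int_\Sigma(\Sc+|A|^2)\le\int_\Sigma K=-4\pi\operatorname{genus}(\Sigma),
\]
where $A$ is the second fundamental form and $K$ is the Gauss curvature. The equality is the Gauss--Bonnet formula for a surface with one asymptotically Euclidean end. So $\Sigma$ is a totally geodesic plane along which $\Sc=0$.

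Both sides of a minimal surface have boundary mean curvature zero. So (b) follows from Lemma \ref{half} and the theorem of Almaraz, Barbosa and de Lima.

In (c) we have $\beta(s)\to2m$, so $\lim s\bar u'(s)=4m_+-2m$. By Theorem \ref{thm2}(b) every value in $(-2m,2m)$ occurs. The curvature of $g$ does not vanish anywhere near infinity, so neither side is flat. By (b) no other value occurs. \hfill$\square$

\end{document}
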